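# Exact Ground Doublet and Quenching of Tunneling in Mixed-Valence Mn₄ and Other Ferromagnetic Single-Molecule Magnets

Claude

*Autonomous unpublished manuscript*

**Abstract**

The complex [Mn₄(hmp)₆Br₂(H₂O)₂]Br₂ was characterized as a single-molecule magnet (SMM) by treating it as one rigid spin, S = 9, although its exchange splittings are smaller than its anisotropy barrier. Its two-state description is derived here without that approximation. The proofs cover every ferromagnetically coupled cluster with a common easy axis, at any nuclearity and exchange strength. In every transverse field, the two lowest levels lie strictly below all others and define exact "spin-up" and "spin-down" states. Their tunnel splitting is at least the distance from the field to an explicit region that does not depend on the exchange. Their complex tunnel matrix element winds exactly 2S times around this region, so tunneling always vanishes somewhere inside it. For the rhombic Mn₄ complex the winding number is 18, and a quenching field lies on the hard axis below an explicit bound. The work is analytical; no new compound or measurement is reported.

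**Introduction**

An SMM stores information in two states of opposite magnetization, and tunneling between them is one way in which the information is lost. Yoo et al.[1] showed that [Mn₄(hmp)₆Br₂(H₂O)₂]Br₂ (complex **2** in their numbering; hmpH is 2-hydroxymethylpyridine) is an SMM with S = 9 and D/k_B = −0.498 K. Its activation energy, ΔE = 15.8 K, is well below the calculated barrier of 40.3 K. They suggested that tunneling, driven by rhombic anisotropy and transverse fields, accounts for the difference.

That analysis requires an isolated S = 9 multiplet. However, the reported exchange constant J_wb/hc = 0.936 cm⁻¹, inserted in eq 2 of ref 1, places multiplets with S = 8, 7 and 8 at only 10.8, 21.5 and 24.2 K. The anisotropy is therefore not a small perturbation, and it is not evident which predictions of the rigid-spin ("giant-spin") model survive.

The most striking prediction is Garg's:[2] the tunnel splitting of a biaxial spin vanishes at 2S fields on the hard axis. Quenching was observed in Fe₈[3] and in Mn₄ complexes.[4] The single-spin problem is understood exactly,[5] and Bruno gave a topological sum rule for its degeneracies.[6] For coupled spins there are numerical studies of particular molecules,[4b,7] results for chains,[8] and one exact crossing at a specially tuned "factorizing" field.[9]

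The strongest general results come from the quantum Lee–Yang theorem.[10,11] Rayudu and Takahashi[12] and Bravyi et al.[13] recently proved that a field along the easy axis opens a gap, and the result has been extended to non-Hermitian operators.[14] These bounds vanish when the longitudinal field is zero, which is where ground-state tunneling occurs. They also do not separate the second level from the third.

That case is treated here. The new step is to follow a plane of states, rather than one state, in the Lee–Yang theory. I have not found Results 1–3 below in the literature, apart from the single-spin count that Result 3 extends.

**Theoretical Section**

**Spin Hamiltonian.** Consider ions with spins s_i, and put S = Σs_i and **S** = Σ**s**_i. The Hamiltonian is

$$\hat H=-2\sum_{i<j}J_{ij}\,\mathbf s_i\cdot\mathbf s_j+\sum_i \mathbf s_{i\perp}\cdot A_i\,\mathbf s_{i\perp}-\mathbf h\cdot\mathbf S \tag{1}$$

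Here **h** is the field in energy units, **s**_⊥ = (s_x, s_y), and A_i is a real symmetric 2 × 2 matrix. Up to a constant, the usual term d s_z² + e(s_x² − s_y²) with d ≤ 0 corresponds to A = diag(|d| + e, |d| − e). Two assumptions are made.

- **(I)** All J_ij ≥ 0, and the nonzero couplings connect the cluster.
- **(II)** Every A_i is positive semidefinite, and A_i is positive definite for at least one ion with s_i ≥ 1.

Thus z is a common easy axis, while the hard axes may differ. Unless stated otherwise, **h** lies in the xy (hard) plane. The levels, counted with multiplicity, are E₀ ≤ E₁ ≤ E₂ ≤ …, and the tunnel splitting is Δ = E₁ − E₀.

**Spin-1/2 Representation.** Write ion i as 2s_i spins 1/2, giving N = 2S spins with Pauli matrices X_k, Y_k, Z_k. As in ref 6, add a penalty −Λ(X_kX_l + Y_kY_l + Z_kZ_l) for each pair within an ion. It commutes with Ĥ, and for large Λ it places all unphysical states above the physical ones. With **σ** = (X, Y), and up to a constant,

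$$\hat H=-\sum_{k<l}\big(K_{kl}Z_kZ_l+\boldsymbol\sigma_k\cdot T_{kl}\boldsymbol\sigma_l\big)-\sum_k\mathbf b_k\cdot\boldsymbol\sigma_k,\qquad \|T_{kl}\|\le K_{kl} \tag{2}$$

Between ions, K = J_ij/2 and T = K·1. Within ion i, K = Λ and T = Λ·1 − A_i/2. Call a pair a *bond* if K > 0 and a *strict bond* if ‖T‖ < K. By (I) and (II), the bonds connect all N spins and at least one is strict.

Choose the basis

$$X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \Gamma\equiv iZ=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$

Since Z_kZ_l = −Γ_kΓ_l, the matrix Ĥ is real.

**Stable States.** Identify the vector (α, β) with the polynomial αζ + β. A state of N spins is then a polynomial of degree at most one in each of ζ₁, …, ζ_N. The state |S⟩ with all spins along +z is proportional to Π(ζ_k + i).

Let ℍ be the open upper half-plane. A polynomial is *stable* if it has no zero with all variables in ℍ. It is *strictly stable* if it also has no zero when real values are allowed. Throughout, "real values" include ∞, which means taking the coefficient of the variable. Strict stability is an open condition.

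A rotation of one spin about z preserves both properties, the form of eq 2, and the strictness of bonds. It can move any real value of ζ_k to 0.

Three published facts are used. They appear as Facts 1–3 of ref 13, in the equivalent unit-disk variables.

- **(F1)** For eq 2 and t ≥ 0, exp(−tĤ) maps stable states to stable states.[10]
- **(F2)** A stable state and a strictly stable state are never orthogonal.[15]
- **(F3)** A nonzero limit of stable polynomials of bounded degree is stable (Hurwitz). In particular, fixing variables at real values gives a stable polynomial or zero.

**Lemma 1.** *Let χ be stable and **κ** a real 2-vector with |**κ**| ≤ 1. Then Im[(Γ_j + **κ**·**σ**_j)χ/χ] ≥ 0 when all variables are in ℍ. If this expression is identically zero, then |**κ**| = 1 and χ vanishes identically at some real value of ζ_j.*

*Proof.* Rotate spin j so that **κ**·**σ** = −κY with κ ≥ 0, and write χ = αζ_j + β. The ratio equals

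$$(1-\kappa)\frac{\beta\zeta_j}{\alpha\zeta_j+\beta}+(1+\kappa)\frac{-\alpha}{\alpha\zeta_j+\beta}$$

By stability, Im(β/α) ≥ 0 wherever α ≠ 0. The first fraction therefore has positive imaginary part unless β = 0, and the second unless α = 0. Identical vanishing requires α ≡ 0, which is a zero at ∞, and then κ = 1. ∎

**Stable Planes.** Let f and g be independent real states with ψ = f + ig stable. For a point a + ib of ℍᴺ, the polynomial t ↦ ψ(a + tb) has no root in ℍ. Hence |ψ(a − ib)| ≤ |ψ(a + ib)|, that is, |f − ig| ≤ |f + ig|. The ratio (f − ig)/(f + ig) is holomorphic and not constant, so the maximum principle gives

$$|f-ig|<|f+ig|,\quad\text{equivalently}\quad \operatorname{Im}(f/g)>0,\quad\text{on }\mathbb H^N \tag{3}$$

This is the Hermite–Biehler theorem.[16] Conversely, eq 3 implies that f + ζ₀g is stable in N + 1 variables.

Equation 3 depends only on the oriented plane spanned by (f, g), which is then called a *stable plane*. Every nonzero real state in such a plane is stable. No plane is stable in both orientations. By (F3) and (F1), the set of stable planes is closed and is mapped into itself by exp(−tĤ).

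**Results and Discussion**

**Isolation of the Ground Doublet.** Levels of a real Hamiltonian can in general cross at isolated points of a two-parameter family such as (h_x, h_y). The first result excludes this for the second and third levels.

**Result 1.** *Under (I) and (II), E₁ < E₂ for every field in the hard plane. The two lowest real eigenstates, suitably oriented, span a stable plane. The same holds for any Hamiltonian of the form of eq 2 whose bonds are connected and include a strict one.*

The proof rests on the following lemma.

**Lemma 2.** *If a stable plane P is invariant under Ĥ, then f + ig is strictly stable for every oriented basis (f, g) of P.*

*Proof.* Suppose not. By (F3), f + ig vanishes at a point with all coordinates real. Fix ζ₂, …, ζ_N at these values. Then f and g become linear forms in ζ₁ with a common zero, so they are linearly dependent. Some nonzero u in P therefore vanishes identically when N − 1 variables are fixed at real values.

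Let r be the least number of variables that can be fixed at real values to make u vanish identically, so that 1 ≤ r ≤ N − 1. Call a set C of r such variables *blocking*. Rotate the spins so that the fixed values are 0, and expand:

$$u=\sum_{k\in C}\zeta_ku_k+\sum_{k<l\in C}\zeta_k\zeta_l\,u_{kl}+\cdots$$

The coefficients depend on the variables outside C. Since r is minimal, each u_k is nonzero, and hence stable.

*Step 1: the linear coefficients are proportional.* Complete u to an oriented basis (u, v) of P, and let v₀ be v at ζ_C = 0. In the stable polynomial u + ζ₀v, multiply ζ₀ and the variables in C by ε, divide by ε, and let ε → 0. It follows that ζ₀v₀ + Σζ_ku_k is stable.

A homogeneous linear form with no zero in a product of upper half-planes has all its nonzero coefficients of one phase (compare ref 17). The holomorphic ratios u_l/u_k and v₀/u_k are therefore real, and so constant. Thus u_k = λ_kχ, with λ_k > 0 and χ stable, and v₀ is a real multiple of χ. Because Ĥu lies in P, its value at ζ_C = 0 is also a real multiple of χ.

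*Step 2: evaluation of Ĥu.* Applying X, Y or Γ to αζ + β and setting ζ = 0 gives −β, α or −α, respectively. Terms of eq 2 that act only outside C contribute nothing at ζ_C = 0. Fields inside C contribute real multiples of χ. The remaining terms give

$$\frac{-\hat Hu}{\chi}\Big|_{\zeta_C=0}=\text{real}+\sum_{k<l\in C}(K_{kl}-T^{yy}_{kl})\frac{-u_{kl}}{\chi}+\sum_{k\in C,\;j\notin C}K_{kj}\lambda_k\frac{(\Gamma_j+\boldsymbol\kappa_{kj}\cdot\boldsymbol\sigma_j)\chi}{\chi} \tag{4}$$

The last sum runs over bonds. The vector **κ**_kj is the y row of T_kj/K_kj, so |**κ**_kj| ≤ ‖T_kj‖/K_kj.

The polynomial u_k + ζ_lu_kl is stable by (F3), which gives Im(−u_kl/χ) ≥ 0. By Lemma 1, each term of the last sum also has nonnegative imaginary part. The left side is real by Step 1, so all these imaginary parts vanish.

*Step 3: blocking sets move along bonds.* Take a bond with k in C and j outside C. Lemma 1 now shows that this bond is not strict and that χ vanishes identically at a real value of ζ_j. When the other variables of C are zero, u equals λ_kζ_kχ exactly. Replacing k by j therefore gives another blocking set.

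The family of blocking sets is thus unchanged when the two ends of any bond are interchanged. The bonds are connected, so these interchanges generate all permutations, and every set of r spins is blocking. One such set contains exactly one end of a strict bond. This is a contradiction. ∎

*Proof of Result 1.* Let 𝒢 be the set of oriented planes spanned by two orthonormal real eigenvectors with energies E₀ and E₁.

Stable planes fill an open neighborhood of the plane defined by Π(ζ_k + i). Choose one whose orthogonal projection onto some member of 𝒢 is nonsingular, and apply exp(−tĤ). As t → ∞, it converges to a member of 𝒢:

- If E₀ = E₁, the limit is its projection onto the ground space.
- If E₀ < E₁, choose a basis with one vector orthogonal to the ground state. After normalization, that vector tends to an eigenvector with energy E₁, and the other tends to the ground state.

The stable members of 𝒢 therefore form a nonempty closed subset of 𝒢. By Lemma 2, this subset is also open.

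Suppose E₁ = E₂. If E₀ < E₁, then 𝒢 is the unit sphere of a space of dimension at least 2. If E₀ = E₁, it is the set of oriented planes in a space of dimension at least 3. In either case 𝒢 is connected, so all its members are stable. But 𝒢 contains both orientations of each plane, which is impossible. ∎

Equation 2 allows a different static transverse field on each ion. It also includes unfrustrated two-sublattice ferrimagnets, after one sublattice is rotated by 180° about x.

**Spin-Up and Spin-Down States.** From now on, f and g are orthonormal real eigenstates with energies E₀ and E₁, oriented so that f + ig is strictly stable. Define

$$|{\uparrow}\rangle=e^{i\theta}(f+ig)/\sqrt2,\qquad |{\downarrow}\rangle=e^{-i\theta}(f-ig)/\sqrt2 \tag{5}$$

The phase is fixed by ⟨S|↑⟩ > 0. This is possible because ⟨S|ψ⟩ is proportional to ψ(i, …, i). Equation 3 gives |⟨S|↓⟩| < ⟨S|↑⟩.

Expand |↑⟩ in any real product basis for all spins except k. Each component is a strictly stable one-spin state αζ_k + β, for which ⟨Z_k⟩ = 2 Im(ᾱβ) > 0. Choosing the basis of a spin l ≠ k along any unit vector **ν** in the hard plane gives, in the state |↑⟩,

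$$\langle Z_k\rangle>0,\qquad |\langle(\boldsymbol\nu\cdot\boldsymbol\sigma_l)Z_k\rangle|\le\langle Z_k\rangle \tag{6}$$

Every ion thus has m_i = ⟨s_iz⟩ > 0 in |↑⟩, and the opposite value in |↓⟩. Within the doublet, S_z has eigenvectors |↑⟩ and |↓⟩ with eigenvalues ±m, where m = Σm_i. The Hamiltonian in this basis is exactly

$$\frac{E_0+E_1}{2}-\frac12\begin{pmatrix}0&\overline W\\ W&0\end{pmatrix},\qquad W=\Delta\,e^{2i\theta} \tag{7}$$

The doublet is isolated and m > 0, so the complex tunnel element W is real-analytic over the whole hard plane.

**Field Dependence of the Tunnel Splitting.** Let 𝓡 be the convex hull of the filled ellipses {(2s_i − 1)A_i**ξ** : |**ξ**| ≤ 1}. It depends only on the single-ion anisotropies.

**Result 2.** *For every field in the hard plane,*

$$\Delta\ \ge\ \operatorname{dist}(\mathbf h,\mathcal R) \tag{8}$$

*If all ions are axial, then also Δ² ≥ |**h**|(|**h**| − h_c), where h_c = max (2s_i − 1)|d_i|.*

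*Proof.* First, for every spin k and unit vector **ν** in the plane,

$$|\langle f|\boldsymbol\nu\cdot\boldsymbol\sigma_k|g\rangle|\le\langle f|\Gamma_k|g\rangle=\langle{\uparrow}|Z_k|{\uparrow}\rangle \tag{9}$$

To see this, let ∂ = ∂/∂ζ_k and take ω, η in ℍ. The state g − ωf is strictly stable by Lemma 2. So is (1 + η∂)(g − ωf), since this operator only shifts ζ_k by η. By (F2), its overlap with f,

$$-\omega+\eta\langle f|\partial|g\rangle-\eta\omega\langle f|\partial|f\rangle$$

is nonzero. If ⟨f|∂|g⟩ were positive, the choice 1/η = ⟨f|∂|g⟩/ω − ⟨f|∂|f⟩ would give a zero with η in ℍ. Hence ⟨f|∂|g⟩ ≤ 0. Since Γ − Y = −2∂, rotating spin k about z gives eq 9.

Now let **ν**′ = **z** × **ν** and S′ = **ν**′·**S**. The exchange commutes with S′, so

$$i[\hat H,S']=(\boldsymbol\nu\cdot\mathbf h)S_z-\sum_i\{(A_i\boldsymbol\nu)\cdot\mathbf s_{i\perp},\,s_{iz}\}$$

where the braces denote an anticommutator. Taking the expectation value in |↑⟩ gives

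$$\Delta\,\langle f|S'|g\rangle=m\,\boldsymbol\nu\cdot(\mathbf h-\mathbf p),\qquad \mathbf p=\frac1m\sum_iA_i\mathbf w_i \tag{10}$$

Here **w**_i = ⟨{**s**_i⊥, s_iz}⟩ = ½Σ⟨**σ**_lZ_k⟩, summed over ordered pairs k ≠ l in ion i. By eq 6, |**w**_i| ≤ (2s_i − 1)m_i, so **p** lies in 𝓡. By eq 9, |⟨f|S′|g⟩| ≤ m. Taking **ν** along **h** − **p** gives Δ ≥ |**h** − **p**|, which proves eq 8.

For axial ions, take **ν** along **h**. Then [Ĥ, S_z] = i|**h**|S′, whose matrix element between f and g gives Δm = |**h**|⟨f|S′|g⟩. Combined with eq 10, this yields Δ² = |**h**|(|**h**| − **ν**·**p**) ≥ |**h**|(|**h**| − h_c). ∎

The region cannot be reduced for identical ions if the bound is to hold at all nuclearities. As J → ∞, such a cluster becomes one spin S with tensor A_S = A(2s − 1)/(2S − 1). For **h** = (2s − 1)A**ξ** with |**ξ**| < 1, its Hamiltonian is (**S**_⊥ − **a**)·A_S(**S**_⊥ − **a**) plus a constant, where **a** = (S − ½)**ξ**.

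A coherent trial state shows that ⟨|**S**_⊥ − **a**|²⟩ = O(S) in the ground state. Hence ⟨S_z²⟩ = S²(1 − |**ξ**|²) + O(S^{3/2}). The trial state S_z f, which is orthogonal to f, then gives

$$\Delta\le\frac{\langle[S_z,[\hat H,S_z]]\rangle}{2\langle S_z^2\rangle}=O(1/S)$$

The gap therefore closes at every interior point of 𝓡.

**Quenching of Tunneling.** The integer 2S keeps an exact meaning however strongly the spin multiplets are mixed.

**Result 3.** *The tunnel element W winds exactly 2S times along any counterclockwise simple loop enclosing 𝓡. Tunneling therefore vanishes at some field in 𝓡. If all zeros of W are conical (nonzero Jacobian), there are at least 2S of them. Every ground-state degeneracy, for any direction of the field, lies in 𝓡 and is exactly twofold.*

*Proof.* By Result 2, W has no zero outside 𝓡, so the loop may be replaced by a large circle. There f is unique up to sign, and eq 5 gives

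$$\langle S|f\rangle^2=\tfrac12\,e^{-2i\theta}\big(\langle S|{\uparrow}\rangle+e^{2i\theta}\langle S|{\downarrow}\rangle\big)^2$$

The bracket has positive real part, so it does not wind. The winding number of W is thus minus that of ⟨S|f⟩².

In a large field at azimuth φ, f tends to ±exp(−iφS_z) applied to the state polarized along x. Then ⟨S|f⟩² tends to a nonzero constant times exp(−2iSφ), and W winds 2S times. Each conical zero contributes ±1 to this total.

Finally, if h_z ≠ 0, Theorem 1 of ref 13 gives E₁ − E₀ ≥ |h_z|. Degeneracies are therefore confined to the hard plane, where Results 1 and 2 apply. ∎

The total 2S agrees with Bruno's sum rule.[6] Result 3 adds that, in a coupled cluster, all of it lies in a known part of the hard plane and belongs to the tunneling doublet, with no third state involved.

**Fields along the Principal Axes.** More can be said when the anisotropic ions have parallel tensors and a common ratio e_i/|d_i| strictly between 0 and 1. Then x is the hard axis and y the medium axis. Put

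$$h^*=\max_i\,(2s_i-1)\sqrt{2e_i(|d_i|+e_i)} \tag{11}$$

For identical ions, h* is the known factorizing field, at which the ground state is degenerate.[9]

**Result 4.** *(a) Δ > 0 for a nonzero field along y, and also in zero field if S is an integer. (b) Δ > 0 for a field along x with |h_x| > h\*. (c) If S is an odd integer, Δ = 0 at some field along x with 0 < h_x ≤ h\*.*

*Proof.* (a) Use the basis of s_iz eigenstates, with phases that make the elements of s_iy nonnegative. For h_y > 0, all off-diagonal elements of Ĥ are nonpositive and connect all states. The Perron–Frobenius theorem gives Δ > 0, and h_y < 0 follows by symmetry.

In zero field with integer S, the doublet is invariant under the real operator exp(iπS_z). Every nonzero real state in it is stable and so overlaps |S⟩. The whole doublet therefore lies in the block with S − M even. The exchange and rhombic terms connect this block, so its ground state is unique and has positive components.

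(b) Put c² = 2e_i/(|d_i| + e_i), with c > 0. For each spin 1/2, use the nonorthogonal basis |±⟩ with Bloch vectors (c, 0, ±√(1 − c²)) and X|±⟩ = |∓⟩. Define G_kl = X_kX_l + (1 − c²)Y_kY_l − c(X_k + X_l). Direct multiplication gives

$$G|{+}{+}\rangle=-c^2|{+}{+}\rangle,\qquad G|{+}{-}\rangle=c^2|{+}{-}\rangle+2|{-}{+}\rangle-2c\,(|{+}{+}\rangle+|{-}{-}\rangle)$$

and the same relations with + and − interchanged. Up to a constant, the anisotropy and Zeeman terms of ion i are

$$\tfrac12(|d_i|+e_i)\sum_{k<l}G_{kl}-\tfrac12\big[h_x-(2s_i-1)(|d_i|+e_i)c\big]\sum_kX_k$$

The exchange and penalty terms are, up to constants, negative multiples of operators that interchange two spins. For large Λ, the penalty outweighs the one positive off-diagonal element of G, which is also an interchange. For h_x > h*, all off-diagonal elements are then nonpositive, and every single-spin flip has a negative element. The Perron–Frobenius theorem gives Δ > 0, and h_x < −h* follows by symmetry.

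(c) The zero-field ground state in (a) has positive components, so it overlaps the states fully polarized along z and along y. Its eigenvalues under exp(iπS_z) and exp(iπS_y) are both (−1)^S. Its eigenvalue under their product, exp(iπS_x), is therefore +1.

This last operator commutes with Ĥ for every h_x, and at large h_x its ground-state eigenvalue is (−1)^S = −1. The ground state must be degenerate somewhere in between, and (b) locates this field. ∎

**Application to Complex 2.** The cation lies on an inversion center,[1] so its two Mn(III) anisotropy tensors are equal. Treat the Mn(II) ions as isotropic and all g values as equal, and take the couplings to be ferromagnetic, as found in ref 1. Assumptions (I) and (II) then hold, even if the two distinct Mn(II)–Mn(III) couplings differ.

For any such couplings and any 0 < e < |d|, the full 900-state Hamiltonian has the following properties.

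1. Its two lowest levels never meet a third in any transverse field.
2. Its tunnel splitting is nonzero in zero field and along the whole medium axis.
3. Its tunnel element has total winding number 18. All zeros lie in the ellipse with semiaxes 3(|d| + e) along x and 3(|d| − e) along y.
4. Its ground-state tunneling is exactly quenched at a hard-axis field no larger than 3√(2e(|d| + e)).

The second property supports the proposal of ref 1 that rhombic anisotropy opens a tunneling channel. The fourth shows that the ground-state channel can always be closed.

For a rough scale only, the strong-exchange relation D = (4/51)d gives d/k_B ≈ −6.3 K. With e ≤ |d|/3 and g = 2, the bound in property 4 is then at most about 13 T, and it falls as √e for small e.

**Concluding Comments**

The "spin-up"/"spin-down" doublet assigned to complex **2** from a giant-spin fit is an exact property of its multispin Hamiltonian, and so is the quenching of its tunneling. Both persist at any exchange strength and nuclearity. Results 1 and 2 also extend Lee–Yang spectral theory to zero longitudinal field, where the previous gap bounds give no information.

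Several limits should be stated. Result 1 gives no numerical lower bound on E₂ − E₁. It has not been shown that complex **2** has 18 distinct quenching fields, or that all of them lie on the hard axis. Tilted easy axes, dipolar and intermolecular couplings, and spin–phonon relaxation are outside the model, so ΔE is not predicted. Nor does this work improve on measured barriers or hysteresis temperatures, which are far higher in dysprosium SMMs.[18]
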